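\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the entangled $\mathrm{L}^4$ estimate]
{A short proof of the $\mathrm{L}^4$ estimate for a singular entangled quadrilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15; Secondary 42B20.}

\begin{abstract}
Durcik showed that the entangled quadrilinear form with a two-dimensional Mikhlin symbol satisfies an $(\mathrm{L}^4,\mathrm{L}^4,\mathrm{L}^4,\mathrm{L}^4)$ bound. We give a short self-contained proof which does not decompose the symbol into scales. A partial Fourier transform and one application of the Cauchy--Schwarz inequality reduce the bound to a weighted $\mathrm{L}^2$ estimate. That estimate comes from writing the constant symbol as a sum of two rational functions with positive partial Fourier transforms. Two derivatives of the symbol suffice.
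\end{abstract}

\maketitle

\section{Introduction}
Given complex-valued Schwartz functions $F_1,F_2,F_3,F_4$ on $\R^2$, let
\[
\boldsymbol{F}(x,x',y,y'):=F_1(x,y)F_2(x',y)F_3(x',y')F_4(x,y')
\]
be their entangled product. This is a Schwartz function on $\R^4$, so every bounded measurable function $m$ on $\R^2$ defines a form\footnote{Our convention is $\widehat f(\omega)=\int f(\tau)e^{-2\pi i\tau\cdot\omega}d\tau$.}
\[
\Lambda_m(F_1,F_2,F_3,F_4):=\int_{\R^2}\widehat{\boldsymbol{F}}(\xi,-\xi,\eta,-\eta)\,m(\xi,\eta)\,d\xi d\eta .
\]
We consider symbols $m\in C^2(\R^2\setminus\{0\})$ such that, for some $M\geq 0$,
\begin{equation}\label{symbol}
|\partial^\alpha m(\xi,\eta)|\leq M(|\xi|+|\eta|)^{-|\alpha|}\qquad\text{for } |\alpha|\leq 2 .
\end{equation}
Our aim is a simple proof of the following result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $m$ satisfying \eqref{symbol} and all Schwartz functions $F_1,F_2,F_3,F_4$,
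\begin{equation}\label{estimate}
|\Lambda_m(F_1,F_2,F_3,F_4)|\leq CM\prod_{j=1}^4\|F_j\|_{\mathrm{L}^4(\R^2)} .
\end{equation}
\end{theorem}

This is the main theorem of Durcik \cite{D1}, where \eqref{symbol} is assumed for derivatives up to a large order.

For the constant symbol we have
\begin{equation}\label{constant}
\Lambda_1(F_1,F_2,F_3,F_4)=\int_{\R^2}F_1F_2F_3F_4 .
\end{equation}
Indeed, $\widehat{\boldsymbol{F}}(\xi,-\xi,\eta,-\eta)$ is the Fourier transform of the Schwartz function
\[
(s,t)\mapsto\int_{\R^2}\boldsymbol{F}(x+s,x,y+t,y)\,dxdy,
\]
and \eqref{constant} is Fourier inversion at the origin.

The form $\Lambda_m$ grew out of the twisted paraproduct, which is the case $F_4=1$ and was singled out by Demeter and Thiele \cite{DeT}. Kova\v{c} \cite{K2} bounded the twisted paraproduct, and he treated a dyadic model of $\Lambda_m$ by alternating the Cauchy--Schwarz inequality with a telescoping identity, see also \cite{K1}. Durcik \cite{D1} carried this method over to the continuous form. Her proof decomposes $m$ into cones and scales, expands each piece into a Fourier integral, and constructs bump functions with smooth square roots. It then runs twice through a cycle of three steps: the Cauchy--Schwarz inequality, domination by Gaussians, and telescoping.

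Later work extended the result to other exponents \cite{D2} and to forms with cubical structure \cite{DuT,DST}. The proof of Durcik and Thiele \cite{DuT} expands the symbol directly in terms of Gaussians and organizes the cycles as an induction. In the present case it asks for six derivatives of $m$. To our knowledge, all previous proofs decompose the symbol into scales and iterate such a cycle, and this is also the scheme used for the cube forms in the recent paper \cite{DFR}.

The proof below has no scale parameter and no iteration. It rests on two observations. The first is that the Cauchy--Schwarz inequality can be applied at each fixed frequency $\eta$. Then all that matters about the symbol is the size of its Fourier transform in $\xi$, which is estimated by two integrations by parts. This replaces the decomposition into scales, the Fourier expansion and the bump functions. The second is that the sum of the forms at $(G_i,G_j,G_j,G_i)$ over $i,j\in\{1,2\}$ is a sum of squares in both coordinate directions at once. This removes the second cycle.

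The underlying principle is due to Kova\v{c} \cite{K2}: if two non-negative forms add up to the pointwise product form, then each of them is bounded. Our model symbols are
\begin{equation}\label{model}
p_a(\xi,\eta):=\frac{a^2\eta^2}{\xi^2+a^2\eta^2},\qquad a>0 .
\end{equation}
They are what the Gaussian symbols of \cite{D1,DuT} become when the scale is integrated out, since
\[
p_a(\xi,\eta)=\int_0^\infty 2(ta\eta)^2e^{-t^2(\xi^2+a^2\eta^2)}\,\frac{dt}{t}.
\]
Thus the trivial identity $p_a+(1-p_a)=1$ plays the role of Gaussian telescoping. Our average over $a$ is the counterpart of the superposition of Gaussians in \cite{D1}. Partial Fourier transforms have been used for single-scale estimates of the twisted paraproduct, see \cite[Section 3]{LS}. No result from these papers is needed in what follows. We do not address the other exponents or the more general forms of \cite{D2,DuT,DST}.

\section{Splitting of the symbol}\label{sec:split}
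Taking real and imaginary parts costs a factor of $16$ in \eqref{estimate}, so all functions $F_j$ will be real-valued. We also normalize $\|F_j\|_{\mathrm{L}^4(\R^2)}=1$.

For a function $f$ on $\R^2$ put $f^\T(u,v):=f(v,u)$. Exchanging $(x,x',\xi)$ with $(y,y',\eta)$ in the definition of the form gives, for every bounded symbol $n$,
\begin{equation}\label{transpose}
\Lambda_n(F_1,F_2,F_3,F_4)=\Lambda_{n^\T}(F_1^\T,F_4^\T,F_3^\T,F_2^\T).
\end{equation}
The symbols \eqref{model} satisfy
\begin{equation}\label{complement}
(1-p_a)^\T=p_{1/a}.
\end{equation}
We split
\[
m=mp_1+m(1-p_1).
\]
The transpose of the second summand is $m^\T p_1$, and $m^\T$ again satisfies \eqref{symbol}. By \eqref{transpose} it is therefore enough to estimate $\Lambda_{mp_1}$.

For real-valued Schwartz functions $F,G$ on $\R^2$ define
\[
A_{F,G}(x,x',\eta):=\int_\R F(x,y)G(x',y)e^{-2\pi iy\eta}\,dy,
\]
which is a Schwartz function on $\R^3$. Integrating first in $y$ and $y'$, we find
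\[
\widehat{\boldsymbol{F}}(\xi,-\xi,\eta,-\eta)=\int_{\R^2}\big(A_{F_1,F_2}\overline{A_{F_4,F_3}}\big)(x,x',\eta)\,e^{-2\pi i(x-x')\xi}\,dxdx' .
\]
Let $n$ be a symbol with $|n|$ at most a constant multiple of some $p_a$. Since $\int_\R p_a\,d\xi=\pi a|\eta|$, Fubini's theorem applies and yields
\begin{equation}\label{formula}
\Lambda_n(F_1,F_2,F_3,F_4)=\int_{\R^3}k_n\,A_{F_1,F_2}\overline{A_{F_4,F_3}},
\end{equation}
where
\[
k_n(x,x',\eta):=\int_\R n(\xi,\eta)e^{-2\pi i(x-x')\xi}\,d\xi .
\]
Integrals over $\R^3$ are always taken with respect to $dxdx'd\eta$, and we disregard the null set $\eta=0$. We shall compare the kernels $k_n$ with the weight
\[
w(x,x',\eta):=\frac{|\eta|}{(1+2\pi|(x-x')\eta|)^2}.
\]

\begin{lemma}\label{lem:kernel}
If $m$ satisfies \eqref{symbol}, then $|k_{mp_1}|\leq 12\pi Mw$.
\end{lemma}

\begin{proof}
Fix $\eta\neq0$. Substituting $\xi=r\eta$ gives $k_{mp_1}(x,x',\eta)=|\eta|\,\widehat b((x-x')\eta)$, where
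\[
b(r):=m(r\eta,\eta)g(r),\qquad g(r):=(1+r^2)^{-1}.
\]
By \eqref{symbol}, the function $r\mapsto m(r\eta,\eta)$ and its first two derivatives are bounded by $M$. Since $|g'|\leq g$ and $|g''|\leq 2g$, we have $|b|\leq Mg$, $|b'|\leq 2Mg$ and $|b''|\leq 5Mg$. Two integrations by parts now show that for every $\sigma\in\R$,
\[
(1+2\pi|\sigma|)^2|\widehat b(\sigma)|\leq 2(1+4\pi^2\sigma^2)|\widehat b(\sigma)|\leq 2\|b-b''\|_{\mathrm{L}^1(\R)}\leq 12\pi M.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
By \eqref{formula}, Lemma \ref{lem:kernel} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\Lambda_{mp_1}(F_1,F_2,F_3,F_4)|\leq 12\pi M\Big(\int_{\R^3}w\,|A_{F_1,F_2}|^2\Big)^{1/2}\Big(\int_{\R^3}w\,|A_{F_4,F_3}|^2\Big)^{1/2}.
\end{equation}
Both integrals on the right are controlled by the next lemma.

\begin{lemma}\label{lem:weighted}
For real-valued Schwartz functions $G_1,G_2$ on $\R^2$,
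\[
\pi\int_{\R^3}w\,|A_{G_1,G_2}|^2\leq\int_{\R^2}(G_1^2+G_2^2)^2 .
\]
\end{lemma}

\begin{proof}
For $c>0$ the Fourier transform of $\xi\mapsto c^2/(\xi^2+c^2)$ is $s\mapsto\pi ce^{-2\pi c|s|}$. Hence, for every $a>0$,
\begin{equation}\label{positive}
k_{p_a}(x,x',\eta)=\pi a|\eta|\,e^{-2\pi a|(x-x')\eta|}\geq 0 .
\end{equation}
Consider the following quantity, which is linear in the symbol $n$:
\[
S(n):=\sum_{i,j=1}^2\Lambda_n(G_i,G_j,G_j,G_i).
\]
By \eqref{formula},
\[
S(p_a)=\int_{\R^3}k_{p_a}\sum_{i,j=1}^2|A_{G_i,G_j}|^2 .
\]
By \eqref{transpose}, \eqref{complement} and \eqref{formula},
\[
S(1-p_a)=\sum_{i,j=1}^2\Lambda_{p_{1/a}}(G_i^\T,G_i^\T,G_j^\T,G_j^\T)
=\int_{\R^3}k_{p_{1/a}}\Big|\sum_{i=1}^2A_{G_i^\T,G_i^\T}\Big|^2 .
\]
All terms in these two integrals are non-negative by \eqref{positive}. Keeping only one of them and using \eqref{constant}, we obtain
\[
\int_{\R^3}k_{p_a}|A_{G_1,G_2}|^2\leq S(p_a)+S(1-p_a)=S(1)=\int_{\R^2}(G_1^2+G_2^2)^2 .
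\]
Now integrate this inequality against the probability measure $e^{-a}da$ on $(0,\infty)$. Since $\int_0^\infty ae^{-a(1+r)}da=(1+r)^{-2}$ for $r\geq0$, formula \eqref{positive} gives
\[
\int_0^\infty k_{p_a}\,e^{-a}\,da=\pi w,
\]
and the lemma follows from Tonelli's theorem.
\end{proof}

If $G_1$ and $G_2$ have $\mathrm{L}^4$ norm one, then
\[
\int_{\R^2}(G_1^2+G_2^2)^2\leq 2\int_{\R^2}(G_1^4+G_2^4)=4 .
\]
So each integral in \eqref{cs} is at most $4/\pi$, and
\[
|\Lambda_{mp_1}(F_1,F_2,F_3,F_4)|\leq 48M .
\]
By Section \ref{sec:split}, the same bound holds for $\Lambda_{m(1-p_1)}$. This proves \eqref{estimate} with $C=96$ for real-valued functions, and with $C=16\cdot 96$ in general. \qed

\end{document}
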